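\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{On the Hausdorff Measure of the Free Boundary in Quasilinear Obstacle Problems: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Challal, Lyaghfouri, Rodrigues and Teymurazyan that the free boundary of a heterogeneous obstacle problem of $p$-Laplacian type has locally finite $(n-1)$-dimensional Hausdorff measure. The equation is differentiated only where $\nabla u\neq0$, and is tested once, with a multiple of $\nabla u/|\nabla u|$. No approximating problem is needed, and the singular and degenerate cases are treated together. The proof uses no second derivatives of the coefficients and allows a Lipschitz exponent $p(x)$, so it also proves the conjecture of those authors on the $p(x)$-obstacle problem. Their theorems on porosity and on non degenerate operators follow as well.
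\end{abstract}

\section{Introduction}

Caffarelli \cite{C} bounded the $(n-1)$-dimensional Hausdorff measure $\mathcal H^{n-1}$ of the free boundary in the classical obstacle problem by counting balls. Each ball centered on the free boundary contains a comparable ball where the solution is positive and its gradient is small, and an energy estimate limits the total volume of such points. Before that, Br\'ezis and Kinderlehrer \cite{BK} had shown, for non degenerate quasilinear operators, that the coincidence set has locally finite perimeter.

For degenerate and singular operators, the growth of the solution and the porosity of the free boundary were obtained in \cite{KKPS} for the $p$-Laplacian and in \cite{CL} for the $p(x)$-Laplacian. The measure estimate was proved by Lee and Shahgholian \cite{LS} for $p>2$, and in \cite{CLR} and \cite{ZZ} for classes of operators independent of $x$ that include all $p>1$.

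Operators depending on $x$ were treated by Challal, Lyaghfouri, Rodrigues and Teymurazyan \cite{CLRT}. Their main result has two parts, both under bounds on second derivatives of the coefficients. For operators of $p$-Laplacian type with constant $p$, the free boundary has locally finite $\mathcal H^{n-1}$-measure \cite[Theorems 4.1, 4.2]{CLRT}. For non degenerate operators with variable exponent, the essential free boundary does \cite[Theorems 6.1, 6.2]{CLRT}. They conjectured the latter conclusion for the $p(x)$-obstacle problem. The proof of the first part penalizes the constraint, regularizes the operator, and derives a weighted Hessian bound separately for $p<2$ and $p\geq2$. That bound is rescaled and inserted in a second energy estimate, before a passage to the limit. The second part has a different proof. The recent work of Yu and Zheng \cite{YZ}, on a related problem with a $C^2$ coefficient and $p\geq 2$, also goes through a penalized problem.

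We prove both parts and the conjecture by one argument; we know of no earlier proof of the conjecture. We keep Caffarelli's count, but replace the approximations and the successive estimates by a single inequality for the solution itself (Lemma \ref{l4.1}). Its test function vanishes where the gradient is small, so only the uniformly elliptic region is involved.

The ingredients have the following sources. Testing the linearized equation away from the critical set, and then using the sign of the right hand side to bound negative powers of $|\nabla u|$, is the method of Damascelli and Sciunzi \cite{DS}; see also \cite{Lou} and, for the Laplacian, \cite{BCM}. Test functions parallel to $\nabla u$ are classical in gradient regularity \cite{D}. The barrier in Section 2 is that of \cite{C,KKPS}. That Harnack's inequality survives rescaling when the exponent oscillates little was stressed by Wolanski \cite{W}. What we add is a weight that gives the exact power needed for the count and absorbs, in the same step, the cutoff term and the dependence on $x$.

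\medskip
Let $\Omega\subset\mathbb R^n$, $n\geq2$, be a bounded domain, and let
\begin{equation}\label{1.1}
1<p_-\leq p(x)\leq p_+<\infty,\qquad |p(x)-p(y)|\leq L|x-y|.
\end{equation}
We write $Au=\Div a(x,\nabla u)$, under the structure conditions of Fan \cite{F} adopted in \cite{CLRT}. The field $a$ is continuous, is $C^1$ in $\eta\neq0$, vanishes at $\eta=0$, and for some $\kappa\in[0,1]$ satisfies
\begin{gather}
D_\eta a(x,\eta)\xi\cdot\xi\geq c_0\langle\eta\rangle^{p(x)-2}|\xi|^2,\qquad
|D_\eta a(x,\eta)|\leq c_1\langle\eta\rangle^{p(x)-2},\label{1.2}\\
|a(x,\eta)-a(y,\eta)|\leq c_2|x-y|\big(\langle\eta\rangle^{p(x)-1}+\langle\eta\rangle^{p(y)-1}\big)\big(1+|\ln\langle\eta\rangle|\big),\label{1.3}
\end{gather}
where $\langle\eta\rangle=(\kappa+|\eta|^2)^{1/2}$. In particular $a(x,\cdot)$ is strictly monotone. The matrix $D_\eta a$ need not be symmetric.

Given nonnegative $f\in L^\infty(\Omega)$ and $g\in W^{1,p(\cdot)}(\Omega)\cap L^\infty(\Omega)$, let $K_g$ be the set of nonnegative functions in $g+W_0^{1,p(\cdot)}(\Omega)$. The obstacle problem is
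\begin{equation}\tag{$P$}
u\in K_g,\qquad\int_\Omega a(x,\nabla u)\cdot\nabla(w-u)+f(w-u)\geq0\quad\forall w\in K_g,
\end{equation}
and its free boundary is $\Gamma=\partial\{u>0\}\cap\Omega$. Only local bounds on $f$ will be used.

We quote two results of general elliptic theory. Balls with no stated center are centered at the origin.

\medskip\noindent
\textbf{(R) Gradient regularity} \cite{F}. \emph{Assume \eqref{1.1}--\eqref{1.3} in an open set $D$. If $w\in W^{1,p(\cdot)}_{\loc}(D)$, $|w|\leq M$ and $|Aw|\leq\Lambda$, then $\|w\|_{C^{1,\alpha}(D')}\leq C$ for each $D'\subset\subset D$. Here $\alpha>0$ and $C$ depend only on $n,p_\pm,L,c_0,c_1,c_2,M,\Lambda$ and $\dist(D',\partial D)$.}

\medskip\noindent
\textbf{(H) Harnack's inequality with constant exponent} \cite{S,T}. \emph{Let $m\in[p_-,p_+]$, and let $\mathcal A$ be a Carath\'eodory field with}
\begin{equation}\label{1.4}
\mathcal A(z,\eta)\cdot\eta\geq \mu^{-1}|\eta|^m-\mu,\qquad|\mathcal A(z,\eta)|\leq \mu(1+|\eta|^{m-1}).
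\end{equation}
\emph{If $0\leq w\in W^{1,m}(B_6)$ is bounded and $|\Div\mathcal A(z,\nabla w)|\leq\Lambda$, then}
$$\sup_{B_2}w\leq C\big(\inf_{B_2}w+1\big),\qquad C=C(n,p_\pm,\mu,\Lambda).$$
(The constants in Moser's iteration are uniform for $m$ in a compact subinterval of $(1,\infty)$.)

\medskip
The following facts are standard. We include the proof.

\begin{proposition}\label{p1.1}
The solution of $(P)$ satisfies $0\leq u\leq\|g\|_\infty$ and $f\chi_{\{u>0\}}\leq Au\leq f$. Hence $u\in C^1(\Omega)$, and $Au=f$ in $\{u>0\}$.
\end{proposition}

\begin{proof}
The choice $w=\min(u,\|g\|_\infty)$ gives the bound on $u$. For $0\leq\varphi\leq1$ in $C_c^\infty(\Omega)$, the choice $w=u+\varphi$ gives $Au\leq f$. The choice $w=u-\varphi\min(u,\epsilon)$ gives, since $a(x,\nabla u)\cdot\nabla u\geq0$,
$$\int_\Omega\min(u/\epsilon,1)\big(a(x,\nabla u)\cdot\nabla\varphi+f\varphi\big)\leq0 .$$
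As $a(x,\nabla u)=0$ a.e.\ in $\{u=0\}$, the limit $\epsilon\to0$ gives $Au\geq f\chi_{\{u>0\}}$. Now apply (R).
\end{proof}

In Sections 2--4 we take $\kappa=0$. Section 2 gives the size of the gradient near the free boundary, and Section 3 deduces porosity. Section 4 contains the integral inequality and the measure estimate. Section 5 reduces the case $\kappa>0$ to the case $\kappa=0$, $p\equiv2$.

\section{Growth of the gradient in a class of local solutions}

Let $\kappa=0$ and $0<\lambda\leq f\leq\Lambda$ a.e.\ in $B_1$. We denote by $\mathcal F$ the class of functions $u\in C^1(B_1)$ such that
$$0\leq u\leq M\ \text{ and }\ |Au|\leq\Lambda\ \text{ in }B_1,\qquad Au=f\ \text{ in }\{u>0\}.$$
For $u\in\mathcal F$ we set $\Gamma=\partial\{u>0\}\cap B_1$ and
$$v=|\nabla u|^{p(x)-1}.$$
Since $u\geq0$, we have $\{v>0\}\subset\{u>0\}$. Positive constants $c,C$ depend only on the \emph{data} $n,p_\pm,L,c_0,c_1,c_2,\lambda,\Lambda,M$. We fix $r_0=1/100$.

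\begin{theorem}\label{t2.1}
There are $K\geq1$ and $\theta>0$, depending only on the data, such that for $u\in\mathcal F$, $x_0\in\Gamma\cap B_{7/8}$ and $0<r\leq r_0$:
\begin{enumerate}
\item[i)] $v\leq Kr$ in $B_r(x_0)$;
\item[ii)] $v\geq r/K$ in some ball of radius $\theta r$ contained in $B_r(x_0)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $m=p(x_0)$ and $s=r^{1/(m-1)}$. For $z\in B_6$ put
$$w(z)=\frac{u(x_0+rz)}{rs},\qquad\tilde a(z,\eta)=\frac{a(x_0+rz,s\eta)}{r},\qquad\tilde p(z)=p(x_0+rz).$$
Since $|\tilde p-m|\leq6Lr$ and $r|\ln s|\leq C$, we have $cr\leq s^{\tilde p-1}\leq Cr$. Hence $\tilde a$ satisfies \eqref{1.2}--\eqref{1.3} with exponent $\tilde p$ and constants depending only on the data; in \eqref{1.3}, $c_2$ is multiplied by at most $Cr(1+|\ln s|)$. Moreover
$$\Div\tilde a(z,\nabla w)=(Au)(x_0+rz),\qquad v(x_0+rz)=s^{\tilde p-1}|\nabla w|^{\tilde p-1}.$$
So it suffices to show that $|\nabla w|\leq C$ in $B_1$, and that $|\nabla w|\geq c$ in a ball of radius $\theta$ inside $B_1$.

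\smallskip
$i)$ By (R), $|\nabla u|\leq N$ in $B_{15/16}$, with $N\geq1$ depending on the data. Thus $|\nabla w|\leq N/s$ in $B_6$. For $1\leq|\eta|\leq2N/s$ we have
$$|\eta|^{|\tilde p-m|}\leq(2N/s)^{6Lr}\leq C,$$
so $\tilde a$ satisfies \eqref{1.4} for $|\eta|\leq2N/s$, with $\mu\leq C$. Take a cutoff $0\leq\psi(\eta)\leq1$ equal to $1$ for $|\eta|\leq N/s$ and to $0$ for $|\eta|\geq2N/s$. Then (H) applies to $w$ with $\mathcal A=\psi\tilde a+(1-\psi)|\eta|^{m-2}\eta$. As $w(0)=0$, we get $w\leq C$ in $B_2$, and (R) yields
\begin{equation}\label{2.1}
\|w\|_{C^{1,\alpha}(B_1)}\leq C.
\end{equation}

$ii)$ Choose $y\in B_{1/4}$ with $w(y)>0$. Let $h(z)=\epsilon|z-y|^q/q$, where $q=p_-/(p_--1)$ and $0<\epsilon<1$. In $B_{1/4}(y)$ we have
$$|\nabla h|\leq\epsilon,\qquad|\nabla h|^{\tilde p-1}\leq\epsilon^{p_--1}|z-y|,\qquad|D^2h|\leq C|\nabla h|/|z-y|.$$
By \eqref{1.2}--\eqref{1.3}, the field $\tilde a(z,\nabla h)$ is Lipschitz there, with derivatives bounded by
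$$C|\nabla h|^{\tilde p-1}\big(|z-y|^{-1}+\big|\ln|\nabla h|\big|\big)\leq C\epsilon^{(p_--1)/2}.$$
Fix $\epsilon$, depending on the data, so that $\Div\tilde a(z,\nabla h)\leq\lambda$.

Suppose $w<h$ on $\partial B_{1/4}(y)$. Then $(w-h)^+$, restricted to $B_{1/4}(y)$, has compact support in $B_{1/4}(y)\cap\{w>0\}$, where $\Div\tilde a(z,\nabla w)\geq\lambda$. Hence
$$\int_{B_{1/4}(y)}\big(\tilde a(z,\nabla w)-\tilde a(z,\nabla h)\big)\cdot\nabla(w-h)^+\leq0 .$$
Strict monotonicity gives $w\leq h$, contradicting $w(y)>0$. Therefore $w\geq c$ at some point of $B_{1/2}$. Since $w(0)=0$, there is $z_0\in B_{1/2}$ with $|\nabla w(z_0)|\geq2c$. By \eqref{2.1}, $|\nabla w|\geq c$ in $B_\theta(z_0)$, for some $\theta<1/2$ depending on the data.
\end{proof}

\begin{remark}\label{r2.1}
Let $u$ solve $(P)$, and let $f\geq\lambda>0$ a.e.\ in $B_\rho(y)\subset\subset\Omega$, $\rho\leq1$. By Proposition \ref{p1.1}, $u(y+\rho x)/\rho$ belongs to the class $\mathcal F$ for the field $a(y+\rho x,\eta)$ and the right hand side $\rho f(y+\rho x)$. Local statements on $(P)$ therefore reduce to statements on $\mathcal F$.
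\end{remark}

\section{Porosity for $\kappa=0$}

Although it is not needed for the measure estimate, Theorem 3.1 of \cite{CLRT} is now immediate.

\begin{theorem}\label{t3.1}
If $u\in\mathcal F$, then $\Gamma\cap B_{7/8}$ is porous with constant $\theta$, and $Au=f\chi_{\{u>0\}}$ a.e.\ in $B_{7/8}$.
\end{theorem}

\begin{proof}
The ball in Theorem \ref{t2.1} $ii)$ lies in $B_r(x_0)\setminus\Gamma$, which is the definition of porosity. By the Lebesgue density theorem, $|\Gamma\cap B_{7/8}|=0$. The bounded function $Au$ equals $f$ in $\{u>0\}$ and $0$ in the interior of $\{u=0\}$.
\end{proof}

\section{The $\mathcal H^{n-1}$-measure of the free boundary for $\kappa=0$}

In \cite{CLRT} the gradient of $f$ is assumed to satisfy locally the Morrey condition
\begin{equation}\label{4.1}
\int_{B_r(x)}|\nabla f|\leq C_0r^{n-1}.
\end{equation}
For finiteness of the measure, bounded variation is enough. We write $|Df|$ for the total variation measure of $f$.

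\begin{theorem}\label{t4.1}
Assume \eqref{1.1}--\eqref{1.3} with $\kappa=0$, and let $u$ solve $(P)$. Let $\omega\subset\Omega$ be an open set such that $f\geq\lambda>0$ a.e.\ in $\omega$ and $f\in BV_{\loc}(\omega)$. Then $\Gamma$ has locally finite $\mathcal H^{n-1}$-measure in $\omega$. Moreover $\chi_{\{u>0\}}$ and $Au=f\chi_{\{u>0\}}$ belong to $BV_{\loc}(\omega)$.
\end{theorem}

For constant $p$ this contains \cite[Theorem 4.1]{CLRT}, where ``locally in $\{f>\lambda\}$'' refers to balls on which $f\geq\lambda$ a.e.\ (see (4.44) there). For variable $p$ it proves the conjecture, for the whole free boundary. The quantitative form is as follows.

\begin{theorem}\label{t4.2}
Let $u\in\mathcal F$, $f\in BV_{\loc}(B_1)$, $x_0\in\Gamma\cap B_{3/4}$ and $0<r\leq R\leq r_0/3$. Then $\Gamma\cap B_R(x_0)$ can be covered by $J$ balls of radius $2r$, where
\begin{equation}\label{4.2}
Jr^{n-1}\leq C\big(R^{n-1}+|Df|(B_{3R}(x_0))\big).
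\end{equation}
In particular, if \eqref{4.1} holds for balls in $B_1$, then
\begin{equation}\label{4.3}
\mathcal H^{n-1}(\Gamma\cap B_R(x_0))\leq C(1+C_0)R^{n-1}\qquad\forall x_0\in\Gamma\cap B_{1/2},\quad 0<R<1/4.
\end{equation}
\end{theorem}

\subsection{An auxiliary lemma}

The lemma makes no reference to an obstacle. As before, $v=|\nabla u|^{p(x)-1}$.

\begin{lemma}\label{l4.1}
Let $R\leq1$, $u\in C^1(B_{3R})$ and $f\in L^\infty(B_{3R})\cap BV(B_{3R})$. Assume that $v\leq K_1R$ in $B_{3R}$ and that $Au=f$ in the open set $U=\{v>0\}$. Then $F=a(x,\nabla u)$ belongs to $W^{1,2}_{\loc}(U)$, and for every $\delta>0$
\begin{equation}\label{4.4}
\int_{B_{2R}\cap\{v>2\delta\}}\Big(\frac{\delta}{v^2}+\frac1R\Big)|DF|^2\leq C\big(R^{n-1}+|Df|(B_{3R})\big),
\end{equation}
where $C$ depends only on $n,p_\pm,L,c_0,c_1,c_2$ and $K_1$.
\end{lemma}

\begin{proof}
\emph{Step 1: differentiation in $U$.} This is the usual argument for uniformly elliptic equations. Near a point of $U$, $\nabla u$ takes values in a closed ball not containing $0$. There the difference quotients in the direction $e_k$ satisfy $\Delta_hF=E_h\nabla\Delta_hu+\beta_h$, where
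$$E_h=\int_0^1D_\eta a(x,\nabla u+\tau h\nabla\Delta_hu)\,d\tau$$
is bounded and elliptic by \eqref{1.2}, and $\beta_h$ is bounded by \eqref{1.3}, uniformly in $h$. For a cutoff $\xi$ supported near the point, the equation gives
$$\int\Delta_hF\cdot\nabla(\xi^2\Delta_hu)=\int f\Delta_{-h}(\xi^2\Delta_hu)\leq\|f\|_\infty\int|\nabla(\xi^2\Delta_hu)|.$$
Since $\Delta_hu$ is bounded, Young's inequality bounds $\int\xi^2|\nabla\Delta_hu|^2$ independently of $h$. Thus $\nabla u$ and $F$ belong to $W^{1,2}_{\loc}(U)$. Letting $h\to0$ and writing $t=|\nabla u|$, we get from \eqref{1.3}
\begin{equation}\label{4.5}
|F_{x_k}-D_\eta a(x,\nabla u)\nabla u_{x_k}|\leq2c_2\,v\,(1+|\ln t|)\quad\text{a.e.\ in }U.
\end{equation}
Also, for $\varphi\in C_c^\infty(U)$, and by mollification for $\varphi\in W^{1,2}(U)\cap C_c(U)$,
\begin{equation}\label{4.6}
\int F_{x_k}\cdot\nabla\varphi=\int f\varphi_{x_k}\leq\|\varphi\|_\infty|Df|(B_{3R}).
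\end{equation}

\emph{Step 2: polar form.} In $U$ let $\nu=\nabla u/t$ and $E=t^{2-p}D_\eta a(x,\nabla u)$. By \eqref{1.2}, $E$ is elliptic and bounded, with constants $c_0$ and $c_1$. We have
$$\nabla u_{x_k}=\nu_k\nabla t+t\nabla\nu_k,\qquad\nabla v=(p-1)t^{p-2}\nabla t+v\ln t\,\nabla p .$$
Since $\ln v=(p-1)\ln t$ and $v\leq K_1$, we also have $v(1+|\ln t|)\leq C\sqrt v$. So \eqref{4.5} becomes
\begin{equation}\label{4.7}
F_{x_k}=E\Big(\frac{\nu_k\nabla v}{p-1}+v\nabla\nu_k\Big)+b_k,\qquad|b_k|\leq C\sqrt v .
\end{equation}

\emph{Step 3: the test function.} Let
$$G=G(v)=(v-\delta)^+\Big(\frac1v+\frac1R\Big).$$
On $\{v>\delta\}$ we have
\begin{equation}\label{4.8}
G'=\frac{\delta}{v^2}+\frac1R,\qquad G\leq1+K_1,\qquad vG'\leq1+K_1 .
\end{equation}
Take $\zeta\in C_c^\infty(B_{3R})$ with $0\leq\zeta\leq1$, $\zeta=1$ in $B_{2R}$ and $|\nabla\zeta|\leq2/R$. The functions $\varphi_k=\zeta^2G\nu_k$ have compact support in $U$, so they are admissible in \eqref{4.6}, and
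$$\nabla\varphi_k=\nu_k\nabla(\zeta^2G)+\zeta^2G\nabla\nu_k.$$
Because $\sum_k\nu_k^2=1$ and $\sum_k\nu_k\nabla\nu_k=0$, the mixed terms vanish on summing over $k$:
$$\sum_k(F_{x_k}-b_k)\cdot\nabla\varphi_k=\frac{E\nabla v\cdot\nabla(\zeta^2G)}{p-1}+\zeta^2Gv\sum_kE\nabla\nu_k\cdot\nabla\nu_k .$$
Put $Q=G'|\nabla v|^2+Gv|D\nu|^2$. With all integrals taken over $B_{3R}\cap\{v>\delta\}$, \eqref{4.6} and \eqref{4.7} give
\begin{align*}
\int\zeta^2Q\leq{}&C\int\zeta|\nabla\zeta|\,G\big(|\nabla v|+\sqrt v\big)\\
&+C\int\zeta^2\sqrt v\,\big(G'|\nabla v|+G|D\nu|\big)+C|Df|(B_{3R}).
\end{align*}
The left hand side is finite by Step 1. We absorb the terms containing $\nabla v$ and $D\nu$ by Young's inequality, and then use \eqref{4.8}, which gives $G^2/G'\leq CR$:
\begin{align*}
\int\zeta^2Q&\leq C\int\Big(|\nabla\zeta|^2\frac{G^2}{G'}+vG'+G\Big)+C|Df|(B_{3R})\\
&\leq C\big(R^{n-1}+|Df|(B_{3R})\big).
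\end{align*}
Finally, $vG'\leq2G$ where $v>2\delta$. There \eqref{4.7} and \eqref{4.8} yield
$$G'|DF|^2\leq CG'\big(|\nabla v|^2+v^2|D\nu|^2+v\big)\leq C(Q+1),$$
and \eqref{4.4} follows.
\end{proof}

\begin{remark}
The term $\delta/v^2$ in $G'$ is the one that counts balls. The term $1/R$ absorbs the cutoff, and replaces the preliminary Hessian bound of \cite{CLRT}. The dependence on $x$ costs only $vG'+G$, which is bounded. A truncation of a single derivative $u_{x_k}$ can be steep where $v$ is large; in \cite{CLRT} the resulting term is integrated by parts, which requires second derivatives of $a$.
\end{remark}

\subsection{Counting balls on the free boundary}

\begin{proof}[Proof of Theorem \ref{t4.2}]
Let $x_1,\dots,x_J$ be a maximal family of points of $\Gamma\cap B_R(x_0)$ at mutual distances at least $2r$. The balls $B_{2r}(x_j)$ cover $\Gamma\cap B_R(x_0)$, while the balls $B_r(x_j)$ are disjoint and lie in $B_{2R}(x_0)$. By Theorem \ref{t2.1}, each $B_r(x_j)$ contains a ball of radius $\theta r$ on which $r/K\leq v\leq Kr$. Take $\delta=r/(3K)$. On these smaller balls $v>2\delta$ and $\Div F=f\geq\lambda$, so that
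$$\frac{\delta}{v^2}|DF|^2\geq\frac{\lambda^2}{3nK^3r}\quad\text{a.e.}$$
Thus each of them contributes at least $cr^{n-1}$ to the integral in \eqref{4.4}, centered at $x_0$. Lemma \ref{l4.1} applies in $B_{3R}(x_0)$ with $K_1=3K$, by Theorem \ref{t2.1} $i)$. This proves \eqref{4.2}.

Letting $r\to0$ bounds $\mathcal H^{n-1}(\Gamma\cap B_R(x_0))$ by the right hand side of \eqref{4.2}, which gives \eqref{4.3} for $R\leq r_0/3$. For larger $R$, cover $\Gamma\cap B_{3/4}$ by $C(n)$ balls of radius $r_0/3$ centered on it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4.1}]
The first assertion follows from Remark \ref{r2.1} and \eqref{4.2}. By \eqref{4.2} also, the set $\{\dist(\cdot,\Gamma)<r\}$ has measure $O(r)$ in each compact subset of $\omega$. Hence the functions $\chi_{\{u>0\}}\min(1,\dist(\cdot,\Gamma)/r)$ stay bounded in $W^{1,1}_{\loc}(\omega)$ as $r\to0$, and their limit $\chi_{\{u>0\}}$ belongs to $BV_{\loc}(\omega)$. By Theorem \ref{t3.1}, $Au=f\chi_{\{u>0\}}$ in $\omega$. This is a product of locally bounded functions in $BV_{\loc}(\omega)$, so it belongs to that space too.
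\end{proof}

\begin{remark}
Estimate \eqref{4.3} is Theorem 4.2 of \cite{CLRT}. The class used there does not list the condition $|Au|\leq\Lambda$ across $\Gamma$, but for $f\in BV_{\loc}$ it follows from the other conditions defining $\mathcal F$. Indeed, let $\delta\to0$ in Lemma \ref{l4.1}, applied in small balls with any admissible $K_1$. This shows that $DF\in L^2(U\cap B_\rho)$ for $\rho<1$. As $F$ is continuous and vanishes outside $U$, the functions $(|F_i|-\epsilon)^+\operatorname{sign}F_i$ are bounded in $W^{1,2}(B_\rho)$ as $\epsilon\to0$. So $F\in W^{1,2}_{\loc}(B_1)$, with $DF=0$ a.e.\ outside $U$, and $Au=f\chi_U$.
\end{remark}

\section{The $\mathcal H^{n-1}$-measure of the free boundary for $\kappa>0$}

Here we assume in addition that for every ball $B\subset\subset\Omega$ and every $N>0$
\begin{equation}\label{5.1}
|a(x,\eta)-a(y,\eta)|\leq C_{B,N}|x-y||\eta|\qquad\text{for }x,y\in B,\ |\eta|\leq N.
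\end{equation}
Hypothesis (6.2) of \cite{CLRT} bounds $D_xD_\eta a$ for bounded $\eta$. It implies \eqref{5.1}, because $a(x,0)=0$. Since the essential free boundary is a subset of $\Gamma$, the next theorem contains Theorems 6.1 and 6.2 of that paper.

\begin{theorem}\label{t5.1}
Theorem \ref{t4.1} remains true for $\kappa>0$, provided \eqref{5.1} holds.
\end{theorem}

\begin{proof}
Fix a ball $B\subset\subset\omega$ and $N>\sup_B|\nabla u|$. Take smooth functions $\psi,\sigma:[0,\infty)\to[0,1]$ as follows: $\psi=1$ on $[0,2N]$ and $\psi=0$ on $[3N,\infty)$; $\sigma$ is nondecreasing, with $\sigma=0$ on $[0,N]$ and $\sigma=1$ on $[2N,\infty)$. For $T>0$ set
$$\hat a(x,\eta)=\psi(|\eta|)\,a(x,\eta)+T\sigma(|\eta|)\,\eta .$$
Since $\kappa>0$, the $\eta$-derivative of the first term is bounded, and is uniformly elliptic for $|\eta|\leq2N$. The $\eta$-derivative of the second term is bounded and is at least $T\sigma I$. So for large $T$, $\hat a$ satisfies \eqref{1.2} in $B$ with $p\equiv2$ and $\kappa=0$. By \eqref{5.1} it satisfies \eqref{1.3} with the same parameters.

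Now $\hat a(x,\nabla u)=a(x,\nabla u)$ in $B$. By Proposition \ref{p1.1}, the dilations of $u$ in Remark \ref{r2.1} belong to the class $\mathcal F$ for this new field. That is all the proof of Theorem \ref{t4.1} uses.
\end{proof}

\end{document}
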